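\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[left=3cm, right=3cm, top=3cm, bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\oL}{\overline\Lambda}

\begin{document}

\title[Hydrodynamics by a quadratic corrector]
{A generalised contact process with stirring and reservoirs in infinite volume:
Hydrodynamics by a quadratic corrector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a generalised contact process with rapid stirring in an infinite slab whose two
faces are coupled to reservoirs. Kuoch, Mourragui and Saada proved that its empirical
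densities converge to the solution of a reaction-diffusion system with Dirichlet boundary
conditions. We give a short proof of their theorem, in every dimension and for arbitrary
initial laws. It consists in applying Dynkin's formula to one linear and one quadratic
function of the configuration. It uses no entropy, block estimates, dual process or
finite volume approximation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper deals with a lattice model for two populations, one wild and one sterile, which
evolve by births, deaths and displacements in a region open to migration. Births and deaths
follow the \textit{contact process with random slowdowns} (CPRS), proposed by Kuoch
\cite{k} to describe pest control by the release of sterile insects.
\smallskip

\noindent
A site is in state $0$, $1$, $2$ or $3$ according to whether it holds no insects, only wild
ones, only sterile ones, or both kinds. Given non-negative parameters
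$\lambda_1,\lambda_2,r$, the state of a site $x$ in a configuration $\eta$ changes as follows:
\begin{equation}\label{eq:rates}
\begin{array}{ll}
0\to1,\quad 2\to3 &\quad\mbox{at rate }\ \beta(x,\eta)=\lambda_1n_1(x,\eta)+\lambda_2n_3(x,\eta),\\
0\to2,\quad 1\to3 &\quad\mbox{at rate }\ r,\\
1\to0,\quad 2\to0,\quad 3\to1,\quad 3\to2 &\quad\mbox{at rate }\ 1.
\end{array}
\end{equation}
Here $n_i(x,\eta)$ counts the neighbours of $x$ whose state is $i$.
Kuoch, Mourragui and Saada \cite{kms} placed this dynamics in an infinite slab of width
of order $N$, and added stirring in the bulk and reservoirs on the faces, both run at speed
$N^2$. Their main result, \cite[Theorem 3.1]{kms}, is the hydrodynamic limit of this
process. Our purpose is to give a simpler proof of it.
\smallskip

\noindent
There are two classical approaches to such limits. The first is the entropy method of
Guo, Papanicolaou and Varadhan \cite{gpv,kl}, carried over to infinite volume in
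\cite{fr,lm}. It is the one taken in \cite{kms}, where it requires a bound on the production
of specific entropy, the one and two block estimates, a superexponential boundary estimate
for an auxiliary process in a large box, and a coupling with that process, controlled by a
second entropy bound. The later study of the model in a bounded cylinder with slow
reservoirs \cite{msv} also uses the entropy method, and block estimates remain the main tool
in recent work on related dynamics \cite{mt}.

\noindent
The second approach is duality. De Masi, Ferrari and Lebowitz \cite{dfl} and Durrett and
Neuhauser \cite{dn} treat reactions with rapid stirring, without reservoirs, by comparing a
branching dual process with a system of independent particles. Dello Schiavo, Portinale and
Sau \cite{dps} use duality to treat reservoirs, without reactions, and need no replacement
lemma at the boundary.
\smallskip

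\noindent
Our starting point is that the only non-linear terms produced by \eqref{eq:rates} are products
of an occupation variable at $x$ with the average of another one over the neighbours of $x$.
One has to replace this average $P$ by an average $P_\eps$ over a ball of radius $\eps N$.
We solve the Poisson equation $\Delta_NK=P_\eps-P$ on $\Z^d$ and use $K$ to build a
quadratic function of the configuration, the \textit{corrector}. It has size $O(\eps^2)$, and
the generator maps it to twice the error made in the replacement, up to $O(\eps)$.
This holds \textit{for every configuration}, so nothing needs to be known about the law of
the process. The corrector depends on finitely many sites, none of them on the boundary,
so neither the infinite volume nor the reservoirs affect it. The boundary condition
comes from an exact summation by parts, once the test function is stretched by one lattice step.
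\smallskip

\noindent
These tools have precedents. Controlling a time integral through a Poisson equation is
classical, see \cite{kv}. The closest argument we know of is the proof of the
\textit{Stosszahlansatz} for coagulating Brownian particles by Hammond and Rezakhanlou
\cite{hr}. They apply the generator to a sum over pairs of particles, localised by two test
functions, whose kernel solves an elliptic equation. Quadratic functionals of the symmetric
exclusion process were studied at the level of equilibrium fluctuations by Assing \cite{as}
and Jara \cite{ja}. Viewing reservoirs as an absorbing outer layer of sites is standard
(see \cite{dps}), and so is adapting the test function to the discrete operator (see \cite{gj}).
What we add is a choice of kernel for which the second order term due to stirring vanishes
identically, and the observation that this one computation replaces all the entropy and
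coupling estimates of \cite{kms}. The argument is specific to pair interactions: unlike the
entropy method, it does not give a replacement lemma for general cylinder functions, which
the theorem does not require.
\smallskip

\noindent
Section \ref{sec:model} defines the process and Section \ref{sec:results} states the theorem.
Section \ref{sec:outline} lists the three ingredients of the proof. The replacement in the
bulk is proved in Section \ref{sec:bulk}, and the reservoirs are handled in Section
\ref{sec:boundary}. We pass to the limit in Section \ref{sec:limit}, and prove uniqueness of
weak solutions in Section \ref{sec:unique}.

\section{Description of the model}\label{sec:model}

\subsection{Configurations}
Let $d\ge1$. The microscopic slab and its boundary are
\[
\Lambda_N=\{-N,\dots,N\}\times\Z^{d-1},\qquad \Gamma_N=\{-N,N\}\times\Z^{d-1}.
\]
Their macroscopic counterparts are $\Lambda=(-1,1)\times\R^{d-1}$ and
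$\Gamma=\{-1,1\}\times\R^{d-1}$, and $\oL=\Lambda\cup\Gamma$. The state space is
$\Sigma_N=\{0,1,2,3\}^{\Lambda_N}$. (In \cite{kms} a configuration is also encoded by a pair
$(\xi,\omega)$, with $\eta=\xi+2\omega$.) For $\eta\in\Sigma_N$ and $0\le i\le3$ we define a
function $\eta^i$ on the whole of $\Z^d$ by
\[
\eta^i(x)=\mathbf 1_{\{\eta(x)=i\}}\ \mbox{ if }x\in\Lambda_N,\qquad
\eta^i(x)=0\ \mbox{ if }x\notin\Lambda_N .
\]
We write $\|\cdot\|$ for the Euclidean norm. The letter $e$ always denotes one of the $2d$
unit vectors of $\Z^d$. For $f:\Z^d\to\R$, let
\[
Pf(x)=\frac1{2d}\sum_ef(x+e),\qquad
\nabla_ef(x)=N\big(f(x+e)-f(x)\big),\qquad
\Delta_Nf=2dN^2(Pf-f).
\]

\subsection{The infinitesimal generator}
The reservoirs are described by a continuous function
$\wh b=(b_1,b_2,b_3):\Gamma\to[0,1]^3$ such that $b_0:=1-b_1-b_2-b_3\ge0$.
Let $\eta^{x,y}$ be $\eta$ with the states of $x$ and $y$ swapped, and let $\eta^{x\to i}$ be
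$\eta$ with the state of $x$ set to $i$. The process $(\eta_t)$ has generator
\[
\mathfrak L_N=N^2\mathcal L_N+\mathbb L_N+N^2L_{\wh b,N},
\]
where $\mathbb L_N$ performs the transitions \eqref{eq:rates} at every site of $\Lambda_N$ and,
for a cylinder function $f$,
\[
\mathcal L_Nf(\eta)=\sum_{\substack{\{x,y\}\subset\Lambda_N\\ \|x-y\|=1}}
\big[f(\eta^{x,y})-f(\eta)\big],\qquad
L_{\wh b,N}f(\eta)=\sum_{x\in\Gamma_N}\sum_{i=0}^3b_i(x/N)\big[f(\eta^{x\to i})-f(\eta)\big].
\]
The rates are bounded and of finite range, so the process is well defined \cite[Chapter I]{L}.
We shall use \textit{Dynkin's formula} in the following form. If $f_t(\eta)$ is $\mathcal C^1$ in $t$
and depends on a fixed finite set of sites, then
\begin{equation}\label{eq:dynkin}
M_t=f_t(\eta_t)-f_0(\eta_0)-\int_0^t(\partial_s+\mathfrak L_N)f_s(\eta_s)\,ds
\end{equation}
is a martingale. Its predictable quadratic variation is the time integral of the sum, over all
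transitions, of the rate multiplied by the squared jump of $f_s$.
\smallskip

\noindent
Let us compute the action of the generator on occupation variables.
A site $x\in\Gamma_N$ has exactly one neighbour outside $\Lambda_N$, where $\eta^i$ vanishes, and
$L_{\wh b,N}\eta^i(x)=b_i(x/N)-\eta^i(x)$. Hence
\begin{equation}\label{eq:linear}
N^2(\mathcal L_N+L_{\wh b,N})\,\eta^i(x)=\Delta_N\eta^i(x)+N^2b_i(x/N)\mathbf 1_{\{x\in\Gamma_N\}},
\qquad x\in\Lambda_N .
\end{equation}
Next, $\beta=2d(\lambda_1P\eta^1+\lambda_2P\eta^3)$ on $\Lambda_N$, and \eqref{eq:rates} gives
\[
\mathbb L_N\eta^1=\beta\eta^0+\eta^3-(r+1)\eta^1,\quad
\mathbb L_N\eta^2=r\eta^0+\eta^3-\beta\eta^2-\eta^2,\quad
\mathbb L_N\eta^3=\beta\eta^2+r\eta^1-2\eta^3 .
\]
We abbreviate these three formulas as
\begin{equation}\label{eq:reaction}
\mathbb L_N\eta^i(x)=\sum_{j=0}^3a_{ij}\,\eta^j(x)+\sum_{j,k=0}^3c_{ijk}\,\eta^j(x)\,P\eta^k(x),
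\qquad 1\le i\le3,
\end{equation}
where the coefficients depend only on $d,\lambda_1,\lambda_2,r$.

\section{The result}\label{sec:results}

\subsection{Notation}
Let $T>0$ be fixed. Let $\mathcal M$ be the space of positive Radon measures on $\oL$ with the
vague topology, that is, the one generated by the maps $m\mapsto\langle m,G\rangle=\int G\,dm$,
$G\in\mathcal C_c(\oL)$. Let $\mathcal M_+^1\subset\mathcal M$ consist of the measures having a
Lebesgue density with values in $[0,1]$. The empirical measures are
\[
\pi^{N,i}_t=N^{-d}\sum_{x\in\Lambda_N}\eta_t^i(x)\,\delta_{x/N}\quad(0\le i\le3),\qquad
\wh\pi^N_t=(\pi_t^{N,1},\pi_t^{N,2},\pi_t^{N,3}).
\]
When the initial law is $\mu_N$, we write $\mathbb P_{\mu_N}$ and $\E_{\mu_N}$ for probability
and expectation, and $Q^N_{\mu_N}$ for the law of $\wh\pi^N$ on the Skorohod space
$D([0,T],\mathcal M^3)$.

The brackets $\langle\cdot,\cdot\rangle$ also denote the integral over $\Lambda$ of a product of two
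functions. For functions on $\Z^d$ we set
\[
\langle f,f'\rangle_N=N^{-d}\sum_{x\in\Z^d}f(x)f'(x),\qquad \|f\|_N^2=\langle f,f\rangle_N .
\]
Inside $\langle\cdot,\cdot\rangle_N$, a function $G$ on $\oL$ stands for $x\mapsto G(x/N)$,
extended by $0$ outside $\Lambda_N$. Thus $\langle\pi^{N,i},G\rangle=\langle\eta^i,G\rangle_N$.

Finally, $\mathcal C^{1,2}_{c,0}$ is the space of compactly supported real functions
$G(t,u)=G_t(u)$ on $[0,T]\times\oL$ which are $\mathcal C^1$ in time and $\mathcal C^2$ in space,
and which vanish on $[0,T]\times\Gamma$. For such a function we put
\[
B_i(G_t)=\int_\Gamma\mathbf n_1\,b_i\,\partial_{u_1}G_t\,dS ,
\]
where $\mathbf n_1=\pm1$ on $\{u_1=\pm1\}$, and $dS$ is the surface measure (the counting measure
if $d=1$).

\subsection{Hydrodynamics in infinite volume with reservoirs}
Given a measurable profile $\wh\gamma:\Lambda\to[0,1]^3$, the hydrodynamic equations for
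$\wh\rho=(\rho_1,\rho_2,\rho_3)$ are
\begin{equation}\label{eq:pde}
\partial_t\wh\rho=\Delta\wh\rho+\wh F(\wh\rho)\ \mbox{ in }(0,T)\times\Lambda,\qquad
\wh\rho(0,\cdot)=\wh\gamma,\qquad \wh\rho(t,\cdot)|_\Gamma=\wh b .
\end{equation}
With $\rho_0=1-\rho_1-\rho_2-\rho_3$, the reaction term is
\[
\begin{cases}
F_1(\wh\rho)=2d(\lambda_1\rho_1+\lambda_2\rho_3)\rho_0+\rho_3-(r+1)\rho_1,\\
F_2(\wh\rho)=r\rho_0+\rho_3-2d(\lambda_1\rho_1+\lambda_2\rho_3)\rho_2-\rho_2,\\
F_3(\wh\rho)=2d(\lambda_1\rho_1+\lambda_2\rho_3)\rho_2+r\rho_1-2\rho_3 .
\end{cases}
\]
In terms of the coefficients of \eqref{eq:reaction},
\begin{equation}\label{eq:F}
F_i(\wh\rho)=\sum_{j=0}^3a_{ij}\,\rho_j+\sum_{j,k=0}^3c_{ijk}\,\rho_j\rho_k .
\end{equation}
Write $\rho_{i,t}=\rho_i(t,\cdot)$. Following \cite{kms}, we call
$\wh\rho:[0,T]\times\Lambda\to[0,1]^3$ a \textit{weak solution} of \eqref{eq:pde} if, for $1\le i\le3$:
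\begin{itemize}
\item[(IB1)] $\rho_i\in L^\infty((0,T)\times\Lambda)$;
\item[(IB2)] for all $G\in\mathcal C^{1,2}_{c,0}$,
\[
\langle\rho_{i,T},G_T\rangle-\langle\rho_{i,0},G_0\rangle
=\int_0^T\Big\{\langle\rho_{i,s},(\partial_s+\Delta)G_s\rangle
+\langle F_i(\wh\rho_s),G_s\rangle-B_i(G_s)\Big\}\,ds\,;
\]
\item[(IB3)] $\rho_{i,0}=\gamma_i$ almost everywhere.
\end{itemize}

\begin{theorem}[{\cite[Theorem 3.1]{kms}}]\label{thm:main}
Let $\mu_N$, $N\ge1$, be arbitrary probability measures on $\Sigma_N$.
\begin{itemize}
\item[(a)] The sequence $(Q^N_{\mu_N})_{N\ge1}$ is weakly relatively compact. Each of its limit
points is carried by paths in $\mathcal C([0,T],(\mathcal M_+^1)^3)$ whose density satisfies
\textup{(IB1)} and \textup{(IB2)}.
\item[(b)] Suppose that, for some measurable $\wh\gamma:\Lambda\to[0,1]^3$, we have
$\langle\pi_0^{N,i},G\rangle\to\langle\gamma_i,G\rangle$ in probability for all
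$G\in\mathcal C_c(\oL)$ and $1\le i\le3$. Then \eqref{eq:pde} has a unique weak solution $\wh\rho$,
and $Q^N_{\mu_N}$ converges to the Dirac mass at the path $(\wh\rho(t,u)\,du)_{t\in[0,T]}$.
Moreover, for all $t\in[0,T]$, $\delta>0$, $G\in\mathcal C_c(\oL)$ and $1\le i\le3$,
\begin{equation}\label{eq:lln}
\lim_{N\to\infty}\mathbb P_{\mu_N}\Big\{\big|\langle\pi_t^{N,i},G\rangle
-\langle\rho_{i,t},G\rangle\big|\ge\delta\Big\}=0 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\rm
For $d\ge2$ the empirical measures have in general infinite mass, so the weak topology of
\cite{kms} has to be understood, as here, with compactly supported test functions.
Uniqueness means equality almost everywhere, and in (b) we take the version of $\wh\rho$
for which $t\mapsto\wh\rho(t,u)\,du$ is continuous. The formulations of (IB2) and \eqref{eq:lln}
with vector valued test functions follow by summing over $i$. In \cite{kms}, $\wh\gamma$ is
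assumed continuous, and $\wh b$ is the trace of a $\mathcal C^2$ function with components bounded away
from $0$ and $1$. We do not need these assumptions.
\end{remark}

\section{Outline of the proof of Theorem \ref{thm:main}}\label{sec:outline}

The proof rests on three statements. The first says that the empirical measures
satisfy (IB2) approximately, boundary term included, if the reaction term is left in its
microscopic form.

\begin{lemma}[linear and boundary terms]\label{lem:linear}
For $G\in\mathcal C^{1,2}_{c,0}$ and $1\le i\le3$, define $R^N_t$ by
\begin{equation}\label{eq:approx}
\langle\pi_t^{N,i},G_t\rangle-\langle\pi_0^{N,i},G_0\rangle
=\int_0^t\Big\{\langle\pi_s^{N,i},(\partial_s+\Delta)G_s\rangle
+\langle\mathbb L_N\eta_s^i,G_s\rangle_N-B_i(G_s)\Big\}\,ds+R_t^N .
\end{equation}
Then $\E_{\mu_N}\big[\sup_{t\le T}|R_t^N|\big]\to0$ as $N\to\infty$.
\end{lemma}

By \eqref{eq:reaction}, only the products $\eta^jP\eta^k$ prevent us from passing to the limit
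in \eqref{eq:approx}. Let $\varphi(u)=c\,\|u\|\,(1-\|u\|)^+$, with $c$ such that
$\int_{\R^d}\varphi=1$, and let $\varphi_\eps=\eps^{-d}\varphi(\cdot/\eps)$. It will matter that
$\varphi(0)=0$. For $\eps N>1$, define a probability $p_\eps$ on $\Z^d$ and an averaging operator
$P_\eps$ by
\begin{equation}\label{eq:Peps}
p_\eps(z)=\frac{\varphi_\eps(z/N)}{Z_{N,\eps}\,N^d},\qquad
P_\eps f(x)=\sum_{z\in\Z^d}p_\eps(z)f(x+z).
\end{equation}
The normalising constant $Z_{N,\eps}$ is a Riemann sum for $\int\varphi_\eps$, so it tends to $1$
as $N\to\infty$.

\begin{lemma}[replacement in the bulk]\label{lem:replace}
For $G\in\mathcal C_c([0,T]\times\oL)$ and $0\le j,k\le3$, let
\begin{equation}\label{eq:V}
V_t(\eta)=\big\langle G_t\,\eta^j,(P_\eps-P)\eta^k\big\rangle_N .
\end{equation}
Then
\[
\lim_{\eps\to0}\ \limsup_{N\to\infty}\ \E_{\mu_N}\Big|\int_0^TV_t(\eta_t)\,dt\Big|=0 .
\]
\end{lemma}

These two lemmas give part (a) of the theorem. Part (b) needs in addition the following fact.

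\begin{proposition}[uniqueness]\label{prop:unique}
Two weak solutions of \eqref{eq:pde} with the same data $\wh\gamma,\wh b$ agree almost everywhere
on $(0,T)\times\Lambda$.
\end{proposition}

\section{The corrector and proof of Lemma \ref{lem:replace}}\label{sec:bulk}

\subsection{A Poisson equation on $\Z^d$}

\begin{lemma}\label{lem:kernel}
Let $\eps N>1$. There is an even function $\kappa\in\ell^2(\Z^d)$ such that $Kf=\kappa*f$
defines a bounded self-adjoint operator on $\ell^2(\Z^d)$ and, for all $f\in\ell^2(\Z^d)$ and all $e$,
\begin{itemize}
\item[(i)] $\Delta_NK=P_\eps-P$;
\item[(ii)] $|\kappa(0)|\le2\eps^2$, \ $\|Kf\|_N\le2\eps^2\|f\|_N$ \ and \
$\|\nabla_eKf\|_N\le2\eps\|f\|_N$;
\item[(iii)] $\kappa(e)=\kappa(0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p$ be the uniform probability on the unit vectors. The Fourier multipliers of $P$ and
$P_\eps$ are $\wt p(\theta)=\sum_zp(z)\cos(\theta\cdot z)$ and
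$\wt p_\eps(\theta)=\sum_zp_\eps(z)\cos(\theta\cdot z)$, for $\theta\in[-\pi,\pi]^d$.
We have $1-\cos s\ge2s^2/\pi^2$ on $[-\pi,\pi]$ and $1-\cos s\le s^2/2$ on $\R$. Since $p_\eps$
is supported in $\{\|z\|\le\eps N\}$, this gives
\[
1-\wt p(\theta)\ge\frac{2\|\theta\|^2}{\pi^2d},\qquad
0\le1-\wt p_\eps(\theta)\le\frac{\eps^2N^2\|\theta\|^2}2 .
\]
Define $\kappa$ through its Fourier transform, for $\theta\neq0$:
\[
\wt\kappa=\frac1{2dN^2}\Big(\frac{1-\wt p_\eps}{1-\wt p}-1\Big),\qquad\mbox{so that}\qquad
|\wt\kappa|\le\frac{\pi^2\eps^2}8+\frac1{2dN^2}\le2\eps^2 .
\]
As $\wt\kappa$ is real, even and bounded, $\kappa$ is real and even, $K$ is self-adjoint, and the
first two bounds in (ii) hold. The multiplier of $\Delta_N$ is $-2dN^2(1-\wt p)$, which gives (i).
The third bound in (ii) follows from
\[
\|\nabla_eKf\|_N^2\le\langle Kf,-\Delta_NKf\rangle_N=\langle Kf,(P-P_\eps)f\rangle_N
\le4\eps^2\|f\|_N^2 .
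\]
Finally, $\wt\kappa$ is invariant under permutations and sign changes of the coordinates. Hence so is
$\kappa$, and $\kappa(e)$ does not depend on $e$. By (i),
\[
2dN^2\big(\kappa(e)-\kappa(0)\big)=\Delta_N\kappa(0)=p_\eps(0)-p(0)=0 .\qedhere
\]
\end{proof}

\subsection{The corrector}
Fix $j,k$, and a smooth function $G$ with compact support in $[0,T]\times\Lambda$. Choose
$\eps_0\in(0,1)$ and $H\in\mathcal C_c^\infty(\Lambda)$ such that $H=1$ at every point of $\R^d$
within distance $\eps_0$ of the support of some $G_t$. For $1/N<\eps\le\eps_0$, the corrector
is the cylinder function
\[
\Phi_t(\eta)=\big\langle G_t\,\eta^j,\,K(H\eta^k)\big\rangle_N .
\]

\begin{lemma}\label{lem:corrector}
There is a constant $C$ such that, for all $1/N<\eps\le\eps_0$, $t\in[0,T]$ and $\eta\in\Sigma_N$,
\[
|\Phi_t(\eta)|\le C\eps^2,\qquad
\big|(\partial_t+\mathfrak L_N)\Phi_t(\eta)-2V_t(\eta)\big|\le C\eps .
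\]
\end{lemma}

\begin{proof}
All constants below are independent of $N,\eps,t,\eta$. Put
\[
g(x)=G_t(x/N),\qquad h(x)=H(x/N),\qquad v=g\,\eta^j,\qquad w=h\,\eta^k ,
\]
so that $\Phi_t=\langle v,Kw\rangle_N$. The functions $g$, $h$, $v$, $w$, $\partial_tg$, $\nabla_eg$,
$\nabla_eh$, $\Delta_Ng$, $\Delta_Nh$ are uniformly bounded and supported on $O(N^d)$ sites. Their norms
$\|\cdot\|_N$ are therefore $O(1)$, and Lemma \ref{lem:kernel}(ii) gives
$|\Phi_t|+|\partial_t\Phi_t|\le C\eps^2$.
\smallskip

\noindent\textit{Step 1: Reservoirs and reaction.}
Since $g$ and $h$ vanish on $\Gamma_N$, we have $L_{\wh b,N}\Phi_t=0$. A change of state at a
single site $x$ changes $\Phi_t$ by at most
\[
N^{-d}\Big(|g(x)|\,|Kw(x)|+|h(x)|\,|Kv(x)|+|\kappa(0)|\,|g(x)h(x)|\Big).
\]
The rates \eqref{eq:rates} are bounded. Summing over $x$ and using the Cauchy-Schwarz inequality
and Lemma \ref{lem:kernel}(ii), we get $|\mathbb L_N\Phi_t|\le C\eps^2$.
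\smallskip

\noindent\textit{Step 2: Stirring produces no second order term.}
An exchange between neighbours $x,y$ adds to $v$ and $w$ the functions
\[
v'=\alpha_j\big(g(x)\mathbf 1_{\{x\}}-g(y)\mathbf 1_{\{y\}}\big),\qquad
w'=\alpha_k\big(h(x)\mathbf 1_{\{x\}}-h(y)\mathbf 1_{\{y\}}\big),
\]
where $\alpha_i=\eta^i(y)-\eta^i(x)$. It thus adds
$\langle v',Kw\rangle_N+\langle w',Kv\rangle_N+\langle v',Kw'\rangle_N$ to $\Phi_t$.
By Lemma \ref{lem:kernel}(iii),
\[
\langle v',Kw'\rangle_N=N^{-d}\alpha_j\alpha_k\,\kappa(0)\,
\big(g(x)-g(y)\big)\big(h(x)-h(y)\big).
\]
This is zero, because $g(x)\ne g(y)$ forces $h(x)=h(y)=1$. We now sum over all bonds.
By \eqref{eq:linear}, and since $g=h=0$ on $\Gamma_N$,
\begin{equation}\label{eq:stir}
N^2\mathcal L_N\Phi_t=\langle g\,\Delta_N\eta^j,Kw\rangle_N+\langle h\,\Delta_N\eta^k,Kv\rangle_N .
\end{equation}

\noindent\textit{Step 3: Summation by parts.}
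As $g$ has finite support, the first term in \eqref{eq:stir} equals
$\langle\eta^j,\Delta_N(g\,Kw)\rangle_N$. The discrete product rule reads
\[
\Delta_N(g\,Kw)=g\,\Delta_NKw+(\Delta_Ng)\,Kw+\sum_e(\nabla_eg)(\nabla_eKw).
\]
Using $0\le\eta^j\le1$, the Cauchy-Schwarz inequality and Lemma \ref{lem:kernel}(i)--(ii), we obtain
\[
\big|\langle g\,\Delta_N\eta^j,Kw\rangle_N-\langle v,(P_\eps-P)w\rangle_N\big|
\le\|\Delta_Ng\|_N\|Kw\|_N+\sum_e\|\nabla_eg\|_N\|\nabla_eKw\|_N\le C\eps .
\]
In the same way, the second term in \eqref{eq:stir} is within $C\eps$ of
$\langle w,(P_\eps-P)v\rangle_N$, which equals $\langle v,(P_\eps-P)w\rangle_N$ by symmetry. Lastly,
$\langle v,(P_\eps-P)w\rangle_N=V_t$, because $h=1$ within distance $\eps N$ of the support of $g$.
Hence $|N^2\mathcal L_N\Phi_t-2V_t|\le C\eps$, and the lemma follows.
\end{proof}

\subsection{Proof of Lemma \ref{lem:replace}}
Since $P\eta^k$ and $P_\eps\eta^k$ take values in $[0,1]$,
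\begin{equation}\label{eq:Vbound}
|V_t(\eta)|\le N^{-d}\sum_{x\in\Lambda_N}|G_t(x/N)| .
\end{equation}
The right-hand side is bounded uniformly in $N$ and $t$, and its time integral converges to
$\|G\|_{L^1((0,T)\times\Lambda)}$. As $V$ is linear in $G$, an approximation in $L^1$ reduces the lemma
to the case where $G$ is smooth with compact support in $[0,T]\times\Lambda$.

In that case, let $(\mathcal F_s)$ be the natural filtration. Dynkin's formula for $\Phi$ and
Lemma \ref{lem:corrector} give
\[
\Big|\E_{\mu_N}\Big[\int_s^TV_t(\eta_t)\,dt\,\Big|\,\mathcal F_s\Big]\Big|\le C\eps,
\qquad 0\le s\le T,\quad 1/N<\eps\le\eps_0 .
\]
Since $V$ is bounded by \eqref{eq:Vbound}, we conclude that
\[
\E_{\mu_N}\Big[\Big(\int_0^TV_t(\eta_t)\,dt\Big)^2\Big]
=2\int_0^T\E_{\mu_N}\Big[V_s(\eta_s)\,
\E_{\mu_N}\Big[\int_s^TV_t(\eta_t)\,dt\,\Big|\,\mathcal F_s\Big]\Big]\,ds\le C'\eps ,
\]
with $C'$ independent of $N$, $\eps$ and $\mu_N$. \qed

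\section{Boundary conditions: Proof of Lemma \ref{lem:linear}}\label{sec:boundary}

Formula \eqref{eq:linear} involves the discrete Laplacian with zero boundary values on
$\{x_1=\pm(N+1)\}$. We therefore discretise $G$ so that it vanishes there. Set
\begin{equation}\label{eq:stretch}
G_t^*(x)=G_t\Big(\frac{x_1}{N+1},\frac{x_2}N,\dots,\frac{x_d}N\Big)\qquad\mbox{if }|x_1|\le N+1,
\end{equation}
and $G_t^*(x)=0$ otherwise. Because $G_t=0$ on $\Gamma$, the support of $G^*_t$ is a finite subset of
$\Lambda_N$. Let $f_t(\eta)=\langle\eta^i,G_t^*\rangle_N$. By \eqref{eq:linear} and summation by parts
on $\Z^d$,
\begin{equation}\label{eq:drift}
(\partial_t+\mathfrak L_N)f_t=\langle\eta^i,(\partial_t+\Delta_N)G_t^*\rangle_N
+\langle\mathbb L_N\eta^i,G_t^*\rangle_N
+\frac1{N^{d-1}}\sum_{x\in\Gamma_N}b_i(x/N)\,NG_t^*(x).
\end{equation}
The boundary sum does not depend on the configuration, so no replacement is needed.

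Formula \eqref{eq:stretch} applies at each site of $\Lambda_N$ and at all its neighbours. By Taylor's
formula and uniform continuity, $G_t^*(x)$, $\partial_tG_t^*(x)$ and $\Delta_NG_t^*(x)$ thus differ by
$o(1)$ from $G_t(x/N)$, $\partial_tG_t(x/N)$ and $\Delta G_t(x/N)$, uniformly in $t\le T$ and
$x\in\Lambda_N$. Likewise, since $G_t=0$ on $\Gamma$,
\begin{equation}\label{eq:normal}
NG_t^*(x)=-(\mathbf n_1\,\partial_{u_1}G_t)(x/N)+o(1)\qquad
\mbox{uniformly in }t\le T,\ x\in\Gamma_N .
\end{equation}
In \eqref{eq:drift}, $\eta^i$ and $\mathbb L_N\eta^i$ are bounded, the bulk sums have $O(N^d)$ non-zero
terms, and the boundary sum has $O(N^{d-1})$. By \eqref{eq:normal}, the last term is up to $o(1)$ a
Riemann sum for $-B_i(G_t)$. Hence, uniformly in $t$ and $\eta$, the expression \eqref{eq:drift} differs
by $o(1)$ from the integrand in \eqref{eq:approx}, and $f_t$ differs by $o(1)$ from
$\langle\pi^{N,i},G_t\rangle$. This shows that $\sup_{t\le T}|R_t^N-M_t|$ is bounded by a deterministic
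$o(1)$, where $M$ is the martingale \eqref{eq:dynkin}.

It remains to bound $M$. An exchange changes $f_t$ by $O(N^{-d-1})$, and by \eqref{eq:normal} so does a
reservoir transition. The transitions of these two kinds that can change $f_t$ have total rate
$O(N^{d+2})$. A transition of the CPRS changes $f_t$ by $O(N^{-d})$, and those that can change it
have total rate $O(N^d)$. Therefore $\E_{\mu_N}[M_T^2]=O(N^{-d})$, and Doob's inequality completes the
proof. \qed

\section{Hydrodynamic limit: Proof of Theorem \ref{thm:main}}\label{sec:limit}

\subsection{Tightness}
We use the standard criterion (see \cite[Chapter 3]{ek} or \cite[Chapter 4]{kl}): if c\`adl\`ag processes
$X^N$ take values in a compact metric space and
\begin{equation}\label{eq:modulus}
\lim_{\tau\to0}\ \limsup_{N\to\infty}\
\E\Big[\sup_{|t-s|\le\tau}\operatorname{dist}(X_t^N,X_s^N)\Big]=0,
\end{equation}
then their laws are relatively compact, and all limit points are carried by continuous paths.

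Observe that, whatever the configuration,
\begin{equation}\label{eq:total}
\sum_{i=0}^3\pi_t^{N,i}=N^{-d}\sum_{x\in\Lambda_N}\delta_{x/N}\ \longrightarrow\ du
\qquad\mbox{vaguely on }\oL .
\end{equation}
The masses that the empirical measures give to a compact set are thus uniformly bounded, and all these
measures lie in one compact subset of $\mathcal M$. Its topology is given by the distance
$\sum_n2^{-n}\big(1\wedge|\langle m-m',H_n\rangle|\big)$, where $(H_n)$ is any sequence in
$\mathcal C_c(\oL)$ that separates measures. So it suffices to check \eqref{eq:modulus} for the real
processes $\langle\pi_t^{N,i},G\rangle$, with $G\in\mathcal C_c(\oL)$ and $1\le i\le 3$. If
$G\in\mathcal C_c^\infty(\Lambda)$, this follows from Lemma \ref{lem:linear}, since the integrand in
\eqref{eq:approx} is uniformly bounded. The general case follows by approximation in $L^1(\Lambda)$, because
$\limsup_N\sup_\eta|\langle\pi^{N,i},G\rangle|\le\|G\|_{L^1(\Lambda)}$ by \eqref{eq:total}.

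\subsection{Identification of the limit points}
Consider a subsequence along which $Q^N_{\mu_N}$ converges. By Skorohod's representation theorem, we may
assume that $\wh\pi^N$ converges almost surely to a continuous path $\wh\pi$. Then
$\wh\pi_t^N\to\wh\pi_t$ for every $t$. Since $\wh\pi^N_t$ determines $\eta_t$, Lemmas \ref{lem:linear}
and \ref{lem:replace} still apply. By \eqref{eq:total}, $\pi_t^{N,0}$ also converges, and the four
limits are positive measures whose sum is the Lebesgue measure. Hence
\[
\pi_t^{N,i}\to\rho_{i,t}(u)\,du\quad(0\le i\le 3),\qquad\mbox{with}\quad \rho_i\ge0,\quad
\rho_0+\rho_1+\rho_2+\rho_3=1 .
\]
We choose jointly measurable versions of the densities, and extend them by $0$ outside $\Lambda$.
In particular $\wh\pi\in\mathcal C([0,T],(\mathcal M_+^1)^3)$, and (IB1) holds.

Fix $G\in\mathcal C^{1,2}_{c,0}$. By \eqref{eq:Peps} and the vague convergence of the product measures,
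almost surely and for every $t$,
\begin{align*}
\langle G_t\,\eta_t^j,P_\eps\eta_t^k\rangle_N
&=\frac1{Z_{N,\eps}}\iint G_t(u)\,\varphi_\eps(u'-u)\,\pi_t^{N,j}(du)\,\pi_t^{N,k}(du')\\
&\xrightarrow[N\to\infty]{}\ \langle G_t\,\rho_{j,t},\varphi_\eps*\rho_{k,t}\rangle
\ \xrightarrow[\eps\to0]{}\ \langle G_t,\rho_{j,t}\,\rho_{k,t}\rangle .
\end{align*}
The last limit holds because $\varphi_\eps*\rho_{k,t}\to\rho_{k,t}$ locally in $L^1$. All these quantities
are bounded by a constant depending only on $G$. Dominated convergence and Lemma \ref{lem:replace}
therefore give
\[
\lim_{N\to\infty}\E\,\Big|\int_0^T\Big\{\langle G_t\,\eta_t^j,P\eta_t^k\rangle_N
-\langle G_t,\rho_{j,t}\,\rho_{k,t}\rangle\Big\}\,dt\Big|=0 .
\]
Comparing \eqref{eq:reaction} with \eqref{eq:F}, we see that
$\int_0^T\langle\mathbb L_N\eta_t^i,G_t\rangle_N\,dt$ converges in probability to
$\int_0^T\langle F_i(\wh\rho_t),G_t\rangle\,dt$. We can now let $N\to\infty$ in \eqref{eq:approx} at $t=T$:
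the remainder vanishes, and the other terms are deterministic or linear in $\pi^{N,i}$. Thus the identity
in (IB2) holds almost surely for our fixed $G$.

The functions of $\mathcal C^{1,2}_{c,0}$ supported in $\{\|u\|\le n\}$ form a separable space for the
$\mathcal C^{1,2}$ norm, and both sides of the identity are continuous for this norm. Hence, almost surely,
it holds for all $G$ simultaneously. This proves (a).

\subsection{Conclusion}
Under the assumption of (b), we also have $\langle\rho_{i,0},H_n\rangle=\langle\gamma_i,H_n\rangle$ for all
$n$, almost surely, which is (IB3). Every limit point is therefore carried by continuous paths whose density
is a weak solution of \eqref{eq:pde}. In particular such a path exists, and by Proposition \ref{prop:unique}
there is only one. So the whole sequence $Q^N_{\mu_N}$ converges to the Dirac mass at this path.
Finally, the map $\wh\pi\mapsto\langle\pi_t^i,G\rangle$ on $D([0,T],\mathcal M^3)$ is continuous at every
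continuous path. Hence $\langle\pi_t^{N,i},G\rangle$ converges in law to the constant
$\langle\rho_{i,t},G\rangle$, which is \eqref{eq:lln}. \qed

\section{Uniqueness of weak solutions: Proof of Proposition \ref{prop:unique}}\label{sec:unique}

As in \cite{kms}, we follow the classical method of testing against a solution of the backward heat
equation. We construct this solution by reflection. Let $\wh\rho$ and $\wh\rho\,'$ be two weak solutions, and put
$m_i=\rho_i-\rho_i'$ and $q_i=F_i(\wh\rho)-F_i(\wh\rho\,')$ for $1\le i\le3$. As $\wh F$ is a polynomial,
there is $A>0$ such that $|q_i|\le A\max_j|m_j|$. Subtracting the two identities (IB2) and using (IB3),
we get
\begin{equation}\label{eq:diff}
-\int_0^T\langle m_{i,s},(\partial_s+\Delta)G_s\rangle\,ds=\int_0^T\langle q_{i,s},G_s\rangle\,ds
\qquad\mbox{for all }G\in\mathcal C^{1,2}_{c,0}\mbox{ with }G_T=0 .
\end{equation}

Regard $\oL$ as a subset of the cylinder $(\R/4\Z)\times\R^{d-1}$. The reflection
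$\sigma(u)=(2-u_1,u_2,\dots,u_d)$ fixes each point of $\Gamma$, and maps $\Lambda$ onto the complement of
$\oL$. The heat semigroup $S_t=e^{t\Delta}$ of the cylinder acts by convolution with a periodised Gaussian
density. It is a contraction in $L^1$, and commutes with derivatives and with $\sigma$. Given
$\psi\in\mathcal C_c^\infty((0,T)\times\Lambda)$, extended by $0$, let
\[
G_s=\int_s^TS_{t-s}(\psi_t-\psi_t\circ\sigma)\,dt .
\]
This function is smooth and odd under $\sigma$, so it vanishes on $\Gamma$. Moreover $G_T=0$, the
gradient $\nabla G$ is integrable on $[0,T]\times\Lambda$, and
\[
(\partial_s+\Delta)G=-\psi\ \mbox{ on }[0,T]\times\oL,\qquad
\|G_s\|_{L^1(\Lambda)}\le2\int_s^T\|\psi_t\|_{L^1(\Lambda)}\,dt .
\]
Take $\chi\in\mathcal C_c^\infty(\R^d)$ equal to $1$ near the origin, and apply \eqref{eq:diff} to
$\chi(u/R)\,G_s(u)$. The terms containing derivatives of the cutoff are $O(1/R)$, because $m_i$ is bounded
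and $G,\nabla G$ are integrable. Letting $R\to\infty$, we find that \eqref{eq:diff} holds for $G$ itself.

Now let $D=\max_i\|e^{-4At}m_i\|_{L^\infty((0,T)\times\Lambda)}$, which is at most $1$. Then
\[
\Big|\int_0^T\langle m_{i,t},\psi_t\rangle\,dt\Big|
\le2AD\int_0^Te^{4As}\int_s^T\|\psi_t\|_{L^1(\Lambda)}\,dt\,ds
\le\frac D2\int_0^Te^{4At}\|\psi_t\|_{L^1(\Lambda)}\,dt .
\]
The functions $e^{4At}\psi$ are dense in $L^1((0,T)\times\Lambda)$, so this means that
$\|e^{-4At}m_i\|_{L^\infty}\le D/2$ for each $i$. Hence $D\le D/2$, that is, $D=0$. \qed

\begin{thebibliography}{99}

\bibitem{as} Assing S.: A limit theorem for quadratic fluctuations in symmetric simple exclusion.
\emph{Stoch. Proc. Appl.}, {\bf 117} (2007), 766--790.

\bibitem{dps} Dello Schiavo L., Portinale L., Sau F.: Scaling limits of random walks, harmonic
profiles, and stationary non-equilibrium states in Lipschitz domains. arXiv:2112.14196.

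\bibitem{dfl} De Masi A., Ferrari P. A., Lebowitz J. L.: Reaction-diffusion equations for interacting
particle systems. \emph{J. Stat. Phys.}, {\bf 44} (1986), 589--644.

\bibitem{dn} Durrett R., Neuhauser C.: Particle systems and reaction-diffusion equations.
\emph{Ann. Probab.}, {\bf 22}, no. 1 (1994), 289--333.

\bibitem{ek} Ethier S. N., Kurtz T. G.: \textit{Markov processes: Characterization and convergence.}
Wiley, New York, 1986.

\bibitem{fr} Fritz J.: On the diffusive nature of entropy flow in infinite systems: remarks to a paper
by Guo-Papanicolau-Varadhan. \emph{Comm. Math. Phys.}, {\bf 133}, no. 2 (1990), 331--352.

\bibitem{gj} Gon\c{c}alves P., Jara M.: Scaling limits for gradient systems in random environment.
\emph{J. Stat. Phys.}, {\bf 131} (2008), 691--716.

\bibitem{gpv} Guo M. Z., Papanicolaou G. C., Varadhan S. R. S.: Nonlinear diffusion limit for a system
with nearest neighbor interactions. \emph{Comm. Math. Phys.}, {\bf 118}, no. 1 (1988), 31--59.

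\bibitem{hr} Hammond A., Rezakhanlou F.: The kinetic limit of a system of coagulating Brownian
particles. \emph{Arch. Ration. Mech. Anal.}, {\bf 185} (2007), 1--67. arXiv:math/0408395.

\bibitem{ja} Jara M.: Quadratic fluctuations of the simple exclusion process. arXiv:1401.2609.

\bibitem{kl} Kipnis C., Landim C.: \textit{Scaling limits of interacting particle systems.}
Springer-Verlag, Berlin, 1999.

\bibitem{kv} Kipnis C., Varadhan S. R. S.: Central limit theorem for additive functionals of reversible
Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.}, {\bf 104} (1986), 1--19.

\bibitem{k} Kuoch K.: Phase transition for a contact process with random slowdowns.
\emph{Markov Proc. Related Fields}, {\bf 22}, no. 1 (2016).

\bibitem{kms} Kuoch K., Mourragui M., Saada E.: A boundary driven generalized contact process with
exchange of particles: Hydrodynamics in infinite volume. \emph{Stoch. Proc. Appl.}, {\bf 127}, no. 1
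(2017), 135--178. arXiv:1510.00505.

\bibitem{lm} Landim C., Mourragui M.: Hydrodynamic limit of mean zero asymmetric zero range processes
in infinite volume. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, {\bf 33}, no. 1 (1997).

\bibitem{L} Liggett T. M.: \textit{Interacting particle systems.} Classics in Mathematics,
Springer-Verlag, 2005.

\bibitem{mt} van Meurs P., Tsunoda K.: Hydrodynamic limit for Glauber-Kawasaki dynamics on the
Sierpi\'nski gasket. arXiv:2602.19059.

\bibitem{msv} Mourragui M., Saada E., Velasco S.: Hydrodynamic and hydrostatic limit for a generalized
contact process with mixed boundary conditions. arXiv:2212.07762.

\end{thebibliography}
\end{document}
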